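\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\USC}{\mathrm{USC}}
\newcommand{\LSC}{\mathrm{LSC}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Sharp comparison principles for elliptic branches]{Sharp continuity conditions for comparison in gradient-free potential theory and for the special Lagrangian potential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cirant and Payne proved the comparison principle for Hausdorff continuous proper elliptic maps. We replace Hausdorff continuity by continuity relative to a matrix valued \emph{gauge}, and we prove comparison whenever the gauge admits suitable penalizations. For subadditive gauges this condition is also necessary. For radial gauges comparison is equivalent to a pair of Osgood conditions. As an application, comparison holds for the special Lagrangian potential equation with any continuous phase that, near each point where it takes a special value, has an Osgood modulus of continuity in just one direction. This covers all Lipschitz phases, with no restriction on crossing the special values. The result is optimal: for any non-Osgood moduli in the coordinate directions, there is a phase with these moduli for which a Dirichlet problem on the ball has a continuum of solutions.
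\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We study the comparison principle
\begin{equation}\label{CP}
u\le v \ \text{on } \partial\Omega \quad\Rightarrow\quad u\le v \ \text{in } \Omega
\end{equation}
on a bounded domain $\Omega\subset\R^N$, for $u\in\USC(\overline\Omega)$ and $v\in\LSC(\overline\Omega)$ which satisfy, in the viscosity sense,
\begin{equation}\label{incl}
(u(x),D^2u(x))\in\Theta(x)\quad\text{and}\quad (v(x),D^2v(x))\notin\Theta(x)^\circ,\qquad x\in\Omega .
\end{equation}
Here $\Theta$ is a \emph{proper elliptic map}. Its values are closed, non-empty, proper subsets of $\R\times\cS(N)$, where $\cS(N)$ is the space of symmetric matrices, and they are stable under addition of the cone
\[
\cQ:=\{(s,P)\in\R\times\cS(N):\ s\le0,\ P\ge0\}.
\]
Cirant and Payne \cite[Theorem 1.1]{CP21} proved \eqref{CP} when $\Theta$ is Hausdorff continuous. This means that for every $\eta>0$, locally uniformly in $\Omega$,
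\begin{equation}\label{HC}
\Theta(x)+(-\eta,\eta I)\subset\Theta(y)\quad\text{when } |x-y| \text{ is small enough}.
\end{equation}
We introduce a family of conditions weaker than \eqref{HC} and locate the point in this family at which comparison ceases to hold.

The formulation \eqref{incl} originates with Krylov \cite{Kv95} and with Harvey and Lawson \cite{HL09}, who treated constant coefficients. Hausdorff continuity was introduced in \cite{CP17} for pure second order inclusions, and it was carried over to inclusions involving the gradient by Cirant, Payne and Redaelli \cite{CPR}. The closest earlier improvement of \eqref{HC} is due to Brustad \cite{Br1}. In the pure second order case, he found a condition which unifies \eqref{HC} with the structure condition (3.14) of Crandall, Ishii and Lions \cite{CIL92}. It requires the approximate inclusion only after each matrix $X$ has been increased to $X(I-tX)^{-1}$, with $t$ of order $|x-y|^2$. We will show that a much larger increase can be allowed, and that the allowable amount depends on the direction.

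A \emph{gauge} is a continuous map $\sigma:\R^N\to\R^{N\times m}$, for some $m\geq 1$, with $\sigma(0)=0$. For $S\in\R^{N\times m}$, $\delta>0$ and $X,Y\in\cS(N)$, we write $X\preceq_{S,\delta}Y$ if
\begin{equation}\label{order}
\ip{X(\xi+S\zeta)}{\xi+S\zeta}\le\ip{Y\xi}{\xi}+\delta|\zeta|^2\qquad\text{for all }\xi\in\R^N,\ \zeta\in\R^m .
\end{equation}
This relation implies $X\le Y$, and it reduces to $X\le Y$ when $S=0$.

\begin{defn}\label{def:cont}
The map $\Theta$ is \emph{$\sigma$-continuous at $x_0\in\Omega$} if for all $\eta,R>0$ there is $\delta>0$ such that, for $x,y\in\Omega\cap B_\delta(x_0)$ and $|r|\le R$,
\begin{equation}\label{SC}
(r,X)\in\Theta(x),\quad X\preceq_{\sigma(x-y),\delta}Y\quad\Rightarrow\quad (r-\eta,Y+\eta I)\in\Theta(y).
\end{equation}
It is \emph{$\sigma$-continuous} if this holds at every $x_0\in\Omega$.
\end{defn}

\begin{defn}\label{def:pen}
A gauge $\sigma$ is \emph{penalizable} if for every $\veps>0$ there is $\phi\in C^2(\R^N)$ with
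\begin{equation}\label{pen}
\phi\ge0,\qquad \phi(0)\le\veps,\qquad \phi\ge1\ \text{outside } B_\veps,\qquad \sigma^TD^2\phi\,\sigma\le\veps I\ \text{on }\{\phi<1\}.
\end{equation}
It is \emph{subadditive} if $z\mapsto|\sigma(z)^T\xi|$ is subadditive on $\R^N$ for each $\xi\in\R^N$.
\end{defn}

\begin{thm}[Comparison principle: potential theoretic version]\label{thm:main}\
\begin{itemize}
\item[(a)] Let $\Theta$ be a proper elliptic map on $\Omega$. Suppose that for each $x_0\in\Omega$ there is a penalizable gauge $\sigma$ such that $\Theta$ is $\sigma$-continuous at $x_0$. Then \eqref{CP} holds for every $\Theta$-subharmonic $u\in\USC(\overline\Omega)$ and every $\Theta$-superharmonic $v\in\LSC(\overline\Omega)$.
\item[(b)] If a subadditive gauge $\sigma$ is not penalizable, then \eqref{CP} fails for some $\sigma$-continuous proper elliptic map on a ball.
\end{itemize}
\end{thm}

For a subadditive gauge, then, $\sigma$-continuity guarantees comparison if and only if $\sigma$ is penalizable. The theorem of Cirant and Payne is contained in the case $\sigma=0$. Brustad's condition implies $\sigma$-continuity for $\sigma(z)=|z|I$ (Proposition \ref{prop:old}).

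For radial gauges the criterion is explicit. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. It is \emph{Osgood} if $\int_0^1ds/\omega(s)=+\infty$. Given two moduli, consider the $N\times(N+1)$ gauge
\begin{equation}\label{radial}
\sigma_{\omega,\kappa}(z):=\Big(\sqrt{|z|\,\kappa(|z|)}\;I\ \Big|\ \sqrt{\omega(|z|)}\,\frac{z}{|z|}\Big),\qquad \sigma_{\omega,\kappa}(0):=0.
\end{equation}

\begin{thm}[Radial gauges]\label{thm:radial}
Let $N\ge2$. The comparison principle holds for all $\sigma_{\omega,\kappa}$-continuous proper elliptic maps on all bounded domains if and only if both $\omega$ and $\kappa$ are Osgood.
\end{thm}

For instance, Brustad's $|x-y|^2$ may be replaced by $|x-y|^2\log\frac1{|x-y|}$ in all directions, and by $|x-y|\log\frac1{|x-y|}$ in the direction of $x-y$. Neither logarithm may be raised to a power greater than one.

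The proof of Theorem \ref{thm:main}(a) follows the scheme of \cite{HL09,CP21}, in which a subharmonic addition theorem reduces comparison to a zero maximum principle. We obtain the addition theorem from the theorem on sums, as Brustad does for his result, but with the penalizations \eqref{pen} in place of $|x-y|^2$. Our explicit penalizations adapt the test functions which Yamada and Watanabe \cite{YW,WY} devised for stochastic differential equations, and the conditions on $\omega$ and $\kappa$ are analogues of their scalar and multidimensional conditions. Osgood conditions in viscosity theory also appear in work of Papi \cite{Pa}. For part (b), we show that the lower envelope of all candidate penalizations produces a subsolution that violates comparison.

\medskip

Our main application is to the \emph{special Lagrangian potential equation}
\begin{equation}\label{SL}
G(D^2u):=\sum_{i=1}^N\arctan\lambda_i(D^2u)=h(x),\qquad h\in C\big(\Omega;(-N\tfrac\pi2,N\tfrac\pi2)\big).
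\end{equation}
Put $\theta_k:=(N-2k)\pi/2$. The numbers $\theta_1,\dots,\theta_{N-1}$ are the \emph{special phase values}. Comparison was proved in \cite{CP21} when $h$ omits all of them, and Harvey and Lawson \cite{HL21} asked what happens otherwise. Brustad \cite{Br2} showed that comparison can fail for H\"older continuous phases. Bhattacharya and Ogden \cite{BO} then showed that uniqueness for the Dirichlet problem can fail for continuous phases. In the positive direction, Chen, Zhou and Zhu \cite{CZZ} proved that continuous viscosity solutions are classical when $N\ge3$, $h$ is locally Lipschitz and $h\ge\theta_1$. To our knowledge, comparison was not known for general smooth phases that cross a special value. Such phases need not satisfy Brustad's condition (Remark \ref{rem:strict}).

\begin{thm}[Special Lagrangian potential equation]\label{thm:SL}
Let $N\ge2$.
\begin{itemize}
\item[(a)] Suppose that for each $x_0\in\Omega$ at which $h$ takes a special value there are a neighborhood $U$ of $x_0$, a unit vector $e$ and an Osgood modulus $\omega$ such that
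\begin{equation}\label{onedir}
|h(x+te)-h(x)|\le\omega(|t|)\qquad\text{whenever } x,\ x+te\in U .
\end{equation}
Then \eqref{CP} holds for viscosity subsolutions and supersolutions of \eqref{SL}. If moreover $\Omega$ is strictly convex and $\sup_\Omega|h|<N\pi/2$, then for every $g\in C(\partial\Omega)$ there is exactly one viscosity solution $u\in C(\overline\Omega)$ with $u=g$ on $\partial\Omega$.
\item[(b)] Let $\omega_1,\dots,\omega_N$ be moduli, none of which is Osgood, and let $1\le k\le N-1$. There is a phase $h$ on $\R^N$ with $h(0)=\theta_k$, $|h|\le(N-1)\pi/2$ and
\begin{equation}\label{alldir}
|h(x+te_i)-h(x)|\le\omega_i(|t|),\qquad x\in\R^N,\ t\in\R,\ i=1,\dots,N,
\end{equation}
and there is a quadratic polynomial $g$, such that \eqref{SL} has a continuum of viscosity solutions in $C(\overline{B_1})$ which equal $g$ on $\partial B_1$.
\end{itemize}
\end{thm}

Hence comparison, and likewise uniqueness, holds for all phases satisfying \eqref{alldir} exactly when at least one $\omega_i$ is Osgood. Part (a) applies to every locally Lipschitz phase. It also applies to every continuous phase which is independent of one of the variables. The barriers used in part (b) are modeled on the examples in \cite{Br2,BO}.

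We close with the limits of these results. The necessity statements concern classes of maps and of phases, and we do not characterize the individual $\Theta$ or $h$ for which comparison holds. In particular, we do not decide the case of a phase which is rough in every direction and touches a special value without crossing it. Comparison theorems which exploit uniform ellipticity and the resulting regularity of solutions, as in \cite{IL}, are of a different nature and are not claimed as special cases.

\section{Proper elliptic maps and a maximum principle}\label{sec:prelim}

We use the conventions of \cite{CP21}. Functions in $\USC$ take values in $[-\infty,\infty)$, and functions in $\LSC$ take values in $(-\infty,\infty]$. Eigenvalues are ordered as $\lambda_1\le\dots\le\lambda_N$. For $\varphi$ of class $C^2$ near $x$, put $J_x\varphi:=(\varphi(x),D^2\varphi(x))$. The set $J^+_xu$ of \emph{upper test jets} consists of the $J_x\varphi$ with $u\le\varphi$ near $x$ and $u(x)=\varphi(x)$. The set $J_x^-u$ of \emph{lower test jets} is defined with the opposite inequality.

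\begin{defn}
A function $u\in\USC(\Omega)$ is \emph{$\Theta$-subharmonic} at $x$ if $J^+_xu\subset\Theta(x)$. A function $v\in\LSC(\Omega)$ is \emph{$\Theta$-superharmonic} at $x$ if $J^-_xv\cap\Theta(x)^\circ=\emptyset$. When no point is named, the property is required at every $x\in\Omega$.
\end{defn}

Since $\Theta(x)+\cQ^\circ$ is an open subset of $\Theta(x)$, we have
\begin{equation}\label{interior}
\Theta(x)+\cQ^\circ\subset\Theta(x)^\circ .
\end{equation}
The Dirichlet dual of $\cQ$ is $\wt\cQ:=-(\cQ^\circ)^c=\{(r,A): r\le0\text{ or }\lambda_N(A)\ge0\}$. The next lemma is the zero maximum principle of \cite[Section 4]{CP21}.

\begin{lem}\label{lem:ZMP}
If $w\in\USC(\overline\Omega)$ is $\wt\cQ$-subharmonic in $\Omega$ and $w\le0$ on $\partial\Omega$, then $w\le0$ in $\Omega$.
\end{lem}

\begin{proof}
Suppose that $\max w>0$. For small $\tau>0$, a maximum point $x_0$ of $w+\tau|x|^2$ has $w(x_0)>0$, and so lies in $\Omega$. Then $(w(x_0),-2\tau I)$ belongs to $J^+_{x_0}w$ but not to $\wt\cQ$.
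\end{proof}

We will also need the following case of the theorem on sums \cite[Theorem 3.2]{CIL92}.

\begin{lem}\label{lem:sums}
Let $u$ and $-\hat v$ be real valued and upper semicontinuous near $\bar x$ and $\bar y$ respectively, and let $\phi\in C^2(\R^N)$. Suppose that $u(x)-\hat v(y)-\phi(x-y)$ has a local maximum at $(\bar x,\bar y)$, and put $H:=D^2\phi(\bar x-\bar y)$. Then for every $\nu>0$ there are $X,Y\in\cS(N)$ with
\begin{equation}\label{sums}
\ip{X\xi'}{\xi'}-\ip{Y\xi}{\xi}\le\ip{(H+2\nu H^2)(\xi'-\xi)}{\xi'-\xi}\qquad\text{for all }\xi,\xi'\in\R^N,
\end{equation}
and there are points $x_n\to\bar x$, $y_n\to\bar y$ and test jets
\[
J^+_{x_n}u\ni(u(x_n),X_n)\to(u(\bar x),X),\qquad J^-_{y_n}\hat v\ni(\hat v(y_n),Y_n)\to(\hat v(\bar y),Y).
\]
The gradients of both sequences of test functions tend to $D\phi(\bar x-\bar y)$.
\end{lem}

\section{Continuity of proper elliptic maps relative to a gauge}\label{sec:cont}

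\subsection{Relation to earlier conditions}

Decreasing $\delta$ makes \eqref{order} more restrictive, and so does adding columns to $S$. Thus a $\sigma$-continuous map is also continuous relative to any gauge obtained from $\sigma$ by adding columns.

For a scalar matrix $S=sI$ with $s>0$, one can diagonalize $X$ and maximize over $\zeta$ in \eqref{order}. With $t:=s^2/\delta$, this gives
\begin{equation}\label{scalar}
X\preceq_{sI,\delta}Y\quad\Leftrightarrow\quad tX<I\ \text{ and }\ X(I-tX)^{-1}\le Y .
\end{equation}

Brustad \cite[Theorem 1.1]{Br1} considers maps independent of $r$, say $\Theta(x)=\R\times\Psi(x)$. His condition yields, for each $x_0$ and $\eta>0$, a radius $\rho>0$ such that for $x,y\in B_\rho(x_0)$ and $t:=|x-y|^2/\rho$,
\begin{equation}\label{Brustad}
X\in\Psi(x),\quad t\|X\|<1\quad\Rightarrow\quad\operatorname{dist}\big(X(I-tX)^{-1},\Psi(y)\big)<\eta .
\end{equation}
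The norm and the distance here are those of the operator norm.

\begin{prop}\label{prop:old}
A proper elliptic map satisfying \eqref{HC} is $\sigma$-continuous for every gauge $\sigma$. A proper elliptic map satisfying \eqref{Brustad} is $\sigma$-continuous for $\sigma(z)=|z|I$.
\end{prop}

\begin{proof}
The first claim holds because \eqref{order} implies $X\le Y$.

For the second, take $\delta:=\rho/3$. Let $X\in\Psi(x)$ and $X\preceq_{|x-y|I,\delta}Y$, where we may assume $x\neq y$. By \eqref{scalar}, $3tX<I$ and $X(I-3tX)^{-1}\le Y$. Let $X'$ be obtained from $X$ by replacing each eigenvalue $\lambda$ by $\max\{\lambda,-1/(2t)\}$. Then $X'\in\Psi(x)$ and $t\|X'\|\le1/2$. For $\lambda<1/(3t)$, the number $\lambda/(1-3t\lambda)$ is at least $\lambda/(1-t\lambda)$ when $\lambda\geq-1/(2t)$, and it always exceeds $-1/(3t)$. Hence
\[
X'(I-tX')^{-1}\le X(I-3tX)^{-1}\le Y .
\]
Applying \eqref{Brustad} to $X'$ gives $Y+\eta I\in\Psi(y)$.
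\end{proof}

\subsection{Penalizable gauges}

The zero gauge is penalizable, with $\phi(z)=|z|^2/\veps^2$. Deleting columns from a gauge preserves penalizability. The other examples rest on the following observation. If $\omega$ is Osgood and $a,c,L>0$, then there is a continuous function $q$ on $[0,\infty)$ with
\begin{equation}\label{q}
q\ge0,\qquad \operatorname{supp}q\subset(0,a),\qquad \omega q\le c,\qquad \int_0^a q=L .
\end{equation}
Indeed, one can multiply $c/\omega$ by a suitable cutoff function with values in $[0,1]$.

\begin{prop}\label{prop:radial}
If $\omega$ and $\kappa$ are Osgood, then $\sigma_{\omega,\kappa}$ is penalizable. In particular, so is $\sigma(z)=|z|I$.
\end{prop}

\begin{proof}
Let $0<\veps<1$. Choose $a\in(0,\veps/2)$ with $\veps\int_{2a}^\veps dt/\kappa(t)\ge1$, and set
\[
\gamma(s):=\frac1a\int_s^{s+a}\frac{\veps\,dt}{\kappa(\max\{t,2a\})},\qquad s\ge0 .
\]
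This function is $C^1$, positive, nonincreasing and constant on $[0,a]$. It satisfies $\kappa\gamma\le\veps$, and $\gamma(s)\ge\veps/\kappa(s+a)$ for $s\ge a$.

By concavity, $\omega(s)\ge\omega(1)s$ on $[0,1]$. Hence $\omega(s)+s\kappa(s)\le C\omega(s)$ there, for some constant $C$. Take $q$ as in \eqref{q} with $c=\veps/C$ and $L=\gamma(a)$. Define $f\in C^2([0,\infty))$ by $f(0)=0$ and
\[
f'(s):=\int_0^sq\quad\text{for } s\le a,\qquad f'(s):=\gamma(s)\quad\text{for } s\ge a .
\]
Then $f$ vanishes near $0$, and $0\le f'\le\gamma$ and $f''\le q$. Moreover $f(\veps)\ge\int_a^\veps\gamma\ge1$. Thus $\phi(z):=f(|z|)$ is $C^2$ and has the first three properties in \eqref{pen}.

Write $\sigma=\sigma_{\omega,\kappa}$, $s=|z|>0$ and $e=z/s$. Then
\[
D^2\phi=f''\,e\otimes e+\frac{f'}{s}(I-e\otimes e),\qquad \sigma\sigma^T=s\kappa\,I+\omega\,e\otimes e .
\]
The nonzero eigenvalues of $\sigma^TD^2\phi\,\sigma$ are those of $D^2\phi\,\sigma\sigma^T$, whose eigenvalues are $(\omega+s\kappa)f''$ and $\kappa f'$. Both are at most $\veps$. The last assertion is obtained by taking $\kappa(s)=s$ and deleting the last column.
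\end{proof}

For a gauge with a single fixed direction, no integral condition is needed in the transverse variables.

\begin{prop}\label{prop:dir}
Let $e$ be a unit vector, and write $z=\ip ze e+z'$. If $\omega$ is an Osgood modulus and $\mu$ is any modulus, then the one-column gauge
\begin{equation}\label{dirgauge}
\sigma(z):=\big(\omega(|\ip ze|)+\mu(|z'|)\big)^{1/2}\,e
\end{equation}
is penalizable.
\end{prop}

\begin{proof}
Take $q$ as in \eqref{q} with $a=\veps/4$, $c=\veps/2$ and $L=4/\veps$. Let $f\in C^2(\R)$ satisfy $f''(t)=q(|t|)$ and $f(0)=f'(0)=0$. Then $f\ge0$, and $f(t)\ge1$ for $|t|\ge\veps/2$. Next choose $\rho\in(0,\veps/2)$ with $\mu(\rho)\max q\le\veps/2$, and put
\[
\phi(z):=f(\ip ze)+|z'|^2/\rho^2 .
\]
On $\{\phi<1\}$ we have $|\ip ze|<\veps/2$ and $|z'|<\rho$. Hence this set lies in $B_\veps$, and on it
\[
\sigma^TD^2\phi\,\sigma=\big(\omega(|\ip ze|)+\mu(|z'|)\big)\,q(|\ip ze|)\le\veps .\qedhere
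\]
\end{proof}

\section{The comparison principle for $\sigma$-continuous proper elliptic maps}\label{sec:CP}

\subsection{Sufficiency}

Theorem \ref{thm:main}(a) follows by applying Lemma \ref{lem:ZMP} to $w=u-v$, once we have the following pointwise result.

\begin{thm}[Subharmonic addition]\label{thm:add}
Let $\Theta$ be a proper elliptic map which is $\sigma$-continuous at $x_0$ for a penalizable gauge $\sigma$. If $u$ is $\Theta$-subharmonic and $v$ is $\Theta$-superharmonic near $x_0$, then $u-v$ is $\wt\cQ$-subharmonic at $x_0$.
\end{thm}

\begin{proof}
Suppose not. Then there is a $C^2$ function $\psi$ with $J_{x_0}\psi\in\cQ^\circ$ such that $u-v+\psi\le0$ near $x_0$, with equality at $x_0$. In particular, $u(x_0)$ and $v(x_0)$ are finite.

\smallskip
\noindent\textbf{Step 1:} \emph{Normalizations.}
After subtracting $|x-x_0|^4$ from $\psi$, we have
\begin{equation}\label{strict}
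u-v+\psi<0\quad\text{on } K\setminus\{x_0\}
\end{equation}
for a small closed ball $K$ centered at $x_0$. Since $\psi(x_0)=v(x_0)-u(x_0)$, there is $\eta>0$ with
\begin{equation}\label{eta}
\big(v(x_0)-u(x_0)+\eta,\ D^2\psi(x_0)-2\eta I\big)\in\cQ^\circ .
\end{equation}
Put $R:=|u(x_0)|+|v(x_0)|+1$, and let $\delta\in(0,1]$ be given by Definition \ref{def:cont}.

Replace $u$ by $\max\{u,-L\}$ and $v$ by $\min\{v,L\}$. Since $u$ and $-v$ are bounded above on $K$, we can take $L>R$ so large that \eqref{strict} persists. The new functions are real valued. Their upper and lower test jets, respectively, are test jets of the original functions at all points where the values lie in $(-R,R)$. We will use only such points.

\smallskip
\noindent\textbf{Step 2:} \emph{Doubling the variables.}
For each integer $j\ge1$, let $\phi_j$ satisfy \eqref{pen} with $\veps=\veps_j:=\delta/(2j^2)$. Let $(\bar x_j,\bar y_j)$ maximize
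\[
u(x)-v(y)+\psi(y)-j\phi_j(x-y)
\]
over $K\times K$. Testing with $(x_0,x_0)$ shows that the maximum is at least $-j\veps_j$, which tends to $0$. The sum of the first three terms is bounded above independently of $j$. So for large $j$ we have $\phi_j(\bar x_j-\bar y_j)<1$, and hence $|\bar x_j-\bar y_j|<\veps_j$. Since $\phi_j\ge0$, we also have
\[
\liminf_{j\to\infty}\big(u(\bar x_j)-v(\bar y_j)+\psi(\bar y_j)\big)\ge0 .
\]
By \eqref{strict} and semicontinuity, it follows that $\bar x_j,\bar y_j\to x_0$, that $u(\bar x_j)\to u(x_0)$, and that $v(\bar y_j)\to v(x_0)$.

Fix a large $j$ and write $(\bar x,\bar y)$ for the maximum point. In view of \eqref{eta}, the following conditions hold at $(x,y)=(\bar x,\bar y)$:
\begin{equation}\label{open}
\begin{gathered}
x,y\in K^\circ\cap B_\delta(x_0),\qquad |u(x)|<R,\qquad |v(y)|<R,\\
\big(v(y)-u(x)+\eta,\ D^2\psi(y)-2\eta I\big)\in\cQ^\circ .
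\end{gathered}
\end{equation}
Moreover, $S:=\sigma(\bar x-\bar y)$ and $H:=jD^2\phi_j(\bar x-\bar y)$ satisfy $S^THS\le j\veps_jI\le\frac\delta2I$.

\smallskip
\noindent\textbf{Step 3:} \emph{Using $\sigma$-continuity.}
Choose $\nu>0$ with $S^T(H+2\nu H^2)S\le\frac{3\delta}4I$. Apply Lemma \ref{lem:sums} to $u$, $\hat v:=v-\psi$ and $j\phi_j$. Taking $\xi'=\xi+S\zeta$ in \eqref{sums} gives
\[
\ip{X(\xi+S\zeta)}{\xi+S\zeta}-\ip{(Y+\eta I)\xi}{\xi}-\delta|\zeta|^2\le-\eta|\xi|^2-\frac\delta4|\zeta|^2 .
\]
The quadratic form on the left is therefore negative definite in $(\xi,\zeta)$, and it remains so under small changes of $X$, $Y$ and $S$. Since $\sigma$ is continuous, for large $n$ we obtain
\[
X_n\preceq_{\sigma(x_n-y_n),\delta}Y_n+\eta I .
\]
For large $n$, the conditions \eqref{open} also hold at $(x_n,y_n)$, because $u(x_n)\to u(\bar x)$ and $v(y_n)\to v(\bar y)$.

As $u$ is subharmonic, $(u(x_n),X_n)\in\Theta(x_n)$. Then \eqref{SC} yields
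\[
(u(x_n)-\eta,\ Y_n+2\eta I)\in\Theta(y_n).
\]
Adding the element of $\cQ^\circ$ in \eqref{open} and using \eqref{interior}, we find
\[
\big(v(y_n),\ Y_n+D^2\psi(y_n)\big)\in\Theta(y_n)^\circ .
\]
This is a lower test jet of $v$ at $y_n$, which contradicts the superharmonicity of $v$.
\end{proof}

\begin{rem}
The same proof applies in the gradient dependent setting of \cite{CPR}. Let the fibers $\mathcal F_x\subset\R\times\R^N\times\cS(N)$ be stable under addition of a monotonicity cone $\mathcal M$, and fix $J_0\in\mathcal M^\circ$. Replace \eqref{SC} by the requirement that $(r,p,X)\in\mathcal F_x$ and $X\preceq_{\sigma(x-y),\delta}Y$ imply $(r,p,Y)+\eta J_0\in\mathcal F_y$. The two gradients in Lemma \ref{lem:sums} have the same limit. Hence the jet added at the end of Step 3 is close to the full $2$-jet of $\psi$ at $x_0$ when $\eta$ is small, and we conclude that $u-v$ is subharmonic for the dual cone $\wt{\mathcal M}$.
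\end{rem}

\subsection{Necessity}

To a gauge $\sigma$ we associate
\[
\Lambda(x,A):=\max_{|\zeta|\le1}\ip{A\sigma(x)\zeta}{\sigma(x)\zeta}\ge0,\qquad \Theta_\sigma(x):=\{(r,A):\ r\le\Lambda(x,A)\}.
\]
Clearly $\Theta_\sigma$ is a proper elliptic map on $\R^N$, and $\Theta_\sigma(0)=\{r\le0\}$.

\begin{lem}\label{lem:model}
The function $v_0$ which equals $0$ at the origin and $1$ elsewhere is $\Theta_\sigma$-superharmonic. If $\sigma$ is subadditive, then $\Theta_\sigma$ is $\sigma$-continuous.
\end{lem}

\begin{proof}
The function $v_0$ is lower semicontinuous. At $x\ne0$, its lower test jets are of the form $(1,A)$ with $A\le0$, and then $\Lambda(x,A)=0<1$. At the origin they are of the form $(0,A)$, which is not interior to $\Theta_\sigma(0)$.

The convex set $E(z):=\{\sigma(z)\zeta:|\zeta|\le1\}$ has support function $\xi\mapsto|\sigma(z)^T\xi|$. Subadditivity thus gives $E(x)\subset E(y)+E(x-y)$. So every element of $E(x)$ can be written as $\xi+\sigma(x-y)\zeta$ with $\xi\in E(y)$ and $|\zeta|\le1$. Consequently $X\preceq_{\sigma(x-y),\delta}Y$ implies $\Lambda(x,X)\le\Lambda(y,Y)+\delta$, and \eqref{SC} holds with $\delta=\eta$.
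\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Since $\sigma$ is not penalizable, there is $\veps\in(0,1)$ for which \eqref{pen} has no solution. Let $\mathfrak F$ be the set of all $\phi\in C^2(\R^N)$ such that
\[
\phi\ge0,\qquad \phi\ge1\ \text{outside } B_\veps,\qquad \sigma^TD^2\phi\,\sigma\le\veps I\ \text{on }\R^N .
\]
The constant $1$ belongs to $\mathfrak F$, and every $\phi\in\mathfrak F$ has $\phi(0)>\veps$. Hence $W:=\inf_{\phi\in\mathfrak F}\phi$ is upper semicontinuous, with $0\le W\le1$ and $W(0)\ge\veps$.

\smallskip
\noindent\textbf{Step 1:} \emph{Regularized minima.}
We use the standard smoothing of the minimum. For $\tau>0$, let $\beta\in C^2(\R)$ be convex with $\beta(t)=|t|$ for $|t|\ge\tau$, and put
\[
m_\tau(a,b):=\tfrac12\big(a+b-\beta(a-b)\big).
\]
Then $\min\{a,b\}-\tau\le m_\tau(a,b)\le\min\{a,b\}$, and $m_\tau(a,b)=a$ when $a\le b-\tau$. Since $|\beta'|\le1$ and $\beta''\ge0$, the Hessian of $m_\tau(\phi_1,\phi_2)$ is bounded above at each point by a convex combination of $D^2\phi_1$ and $D^2\phi_2$. Therefore $m_\tau(\phi_1,\phi_2)+\tau\in\mathfrak F$ whenever $\phi_1,\phi_2\in\mathfrak F$. By induction, the minimum of finitely many elements of $\mathfrak F$ is a uniform limit of elements of $\mathfrak F$.

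\smallskip
\noindent\textbf{Step 2:} \emph{If $z_0\in B_\veps$, $W(z_0)>0$ and $\varphi$ is an upper test function for $W$ at $z_0$, then $\Lambda(z_0,D^2\varphi(z_0))\ge\veps$.}

Suppose not, and add $|z-z_0|^4$ to $\varphi$. There are then a closed ball $K\subset B_\veps$ centered at $z_0$ and a number $\tau>0$ such that
\[
\sigma^TD^2\varphi\,\sigma\le\veps I\ \text{ and }\ \varphi\ge2\tau\quad\text{on } K,\qquad W<\varphi-3\tau\quad\text{on }\partial K .
\]
By the compactness of $\partial K$ and Step 1, some $\phi\in\mathfrak F$ satisfies $\phi<\varphi-3\tau$ on $\partial K$. Define $\hat\phi:=m_\tau(\phi,\varphi-2\tau)+\tau$ in $K$ and $\hat\phi:=\phi+\tau$ outside $K$. The two expressions agree near $\partial K$, and the properties in Step 1 show that $\hat\phi\in\mathfrak F$. But $\hat\phi(z_0)\le W(z_0)-\tau$, a contradiction.

\smallskip
\noindent\textbf{Step 3:} \emph{The function $u:=W^{1/\veps}$ violates comparison.}
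Let $\varphi$ be an upper test function for $u$ at $z_0\in B_\veps$. If $u(z_0)=0$, then $J_{z_0}\varphi\in\Theta_\sigma(z_0)$ because $\Lambda\ge0$. Otherwise $\varphi^\veps$ is an upper test function for $W$, and $D^2(\varphi^\veps)\le\veps\varphi^{\veps-1}D^2\varphi$. Step 2 then gives
\[
\Lambda(z_0,D^2\varphi(z_0))\ge u(z_0)^{1-\veps}\ge u(z_0).
\]
So $u$ is $\Theta_\sigma$-subharmonic in $B_\veps$. We have $u\le1=v_0$ on $\partial B_\veps$, while $u(0)>0=v_0(0)$. Lemma \ref{lem:model} completes the proof.
\end{proof}

For scalar radial gauges the counterexample can be written down.

\begin{prop}\label{prop:kappa}
Let $N\ge2$, let $\kappa$ be a modulus which is not Osgood, and put $\sigma(z):=\sqrt{|z|\kappa(|z|)}\,I$. Then $\Theta_\sigma$ is $\sigma$-continuous, and comparison fails for $\Theta_\sigma$ on small balls centered at the origin.
\end{prop}

\begin{proof}
The function $\sqrt{s\kappa(s)}$ is concave and nondecreasing, so $\sigma$ is subadditive and Lemma \ref{lem:model} applies. Put
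\[
u(x):=\frac12+\int_0^{|x|}\frac{ds}{\kappa(s)},
\]
and let $\rho$ be so small that $u\le1$ on $\overline{B_\rho}$. Since $1/\kappa(s)\to\infty$ as $s\to0$, there are no upper test functions at the origin.

Let $\varphi$ be an upper test function at $x\in B_\rho\setminus\{0\}$. Then $D\varphi(x)=x/(|x|\kappa(|x|))$, and the restriction of $\varphi$ to the sphere through $x$ has a local minimum at $x$. Hence $\ip{D^2\varphi(x)\xi}{\xi}\ge1/(|x|\kappa(|x|))$ for unit vectors $\xi\perp x$. This gives $\Lambda(x,D^2\varphi(x))\ge1\ge u(x)$. Thus $u$ is subharmonic and $u\le v_0$ on $\partial B_\rho$, while $u(0)>v_0(0)$.
\end{proof}

\begin{rem}
Subadditivity cannot simply be dropped from Theorem \ref{thm:main}(b). On $\R^2$, the gauge $\sigma(z)=|z_1z_2|^{1/8}I$ vanishes on the axes. Changing one coordinate at a time shows that every $\sigma$-continuous map is continuous relative to the zero gauge, so comparison holds for it.

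However, $\sigma$ is not penalizable. Given $\phi$ as in \eqref{pen} with $\veps<1$, put $f(t):=\phi(t,t)$, and let $T\le\veps$ be the first positive number with $\max\{f(T),f(-T)\}=1$. Then $f''(t)\le2\veps|t|^{-1/2}$ for $0<|t|<T$. Integrating gives $1\le f(T)+f(-T)\le2\veps+6\veps^{5/2}$, which is false for small $\veps$.
\end{rem}

\section{Comparison principles for proper elliptic PDEs}\label{sec:PDE}

\subsection{Comparison for PDEs from potential theoretic comparison}

Let $F$ be continuous on $\Omega\times\R\times\cS(N)$. As in \cite{CP21}, let $\Phi$ be either a proper elliptic map (the constrained case) or the constant map $\R\times\cS(N)$ (the unconstrained case), and put
\[
\Theta(x):=\{(r,A)\in\Phi(x):\ F(x,r,A)\ge0\}.
\]
A \emph{$\Phi$-admissible subsolution} of $F=0$ has all its upper test jets at $x$ in $\Theta(x)$. For a \emph{$\Phi$-admissible supersolution}, each lower test jet at $x$ satisfies $F\le0$ or lies outside $\Phi(x)^\circ$.

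\begin{thm}[Comparison principle: PDE version]\label{thm:PDE}
Assume that $\Theta$ is a proper elliptic map and that $F(x,\cdot,\cdot)>0$ on $\Theta(x)^\circ$ for every $x$. Assume also that for each $x_0\in\Omega$ there is a penalizable gauge $\sigma$ with the following two properties. In the constrained case, $\Phi$ is $\sigma$-continuous at $x_0$. For all $\eta,R>0$ there is $\delta>0$ such that
\[
F(y,r-\eta,Y+\eta I)\ge F(x,r,X)
\]
whenever $x,y\in\Omega\cap B_\delta(x_0)$, $|r|\le R$, $(r,X)\in\Theta(x)$ and $X\preceq_{\sigma(x-y),\delta}Y$. Then \eqref{CP} holds for $\Phi$-admissible subsolutions $u$ and supersolutions $v$.
\end{thm}

\begin{proof}
Admissible subsolutions are $\Theta$-subharmonic by definition. Admissible supersolutions are $\Theta$-superharmonic, because $\Theta(x)^\circ\subset\Phi(x)^\circ\cap\{F(x,\cdot,\cdot)>0\}$. Taking the smaller of the two values of $\delta$ shows that $\Theta$ is $\sigma$-continuous at $x_0$, and Theorem \ref{thm:main}(a) applies.
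\end{proof}

\subsection{Comparison for the special Lagrangian potential equation}

Put
\[
\Theta_h(x):=\{(r,A):\ G(A)\ge h(x)\}.
\]
This is a proper elliptic map. Since $t\mapsto G(A+tI)$ is strictly increasing, the interior of $\Theta_h(x)$ is $\{G>h(x)\}$. So its subharmonics and superharmonics are the viscosity subsolutions and supersolutions of \eqref{SL}.

Adding $\eta I$ hardly changes $G$ when all eigenvalues are large, and this is the obstruction to Hausdorff continuity. The key point is that the relation \eqref{order} increases $G$ in exactly this regime, even when $S$ has only one column.

\begin{lem}\label{lem:gain}
Let $b\in\R^N$, $\delta>0$ and $0<\eta\le1$. If $X\preceq_{b,\delta}Y$, then
\[
G(Y+\eta I)\ge G(X)+\min\Big\{\frac{|b|^2}{4\delta},\ \frac\eta5\Big\}.
\]
\end{lem}

\begin{proof}
Replacing $b$ by $b/\sqrt\delta$, we may assume $\delta=1$. With $\beta:=\ip{Xb}{b}$, the hypothesis reads
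\[
\ip{X\xi}{\xi}+2\zeta\ip{Xb}{\xi}-(1-\beta)\zeta^2\le\ip{Y\xi}{\xi},\qquad \xi\in\R^N,\ \zeta\in\R .
\]
Taking $\xi=0$ gives $\beta\le1$. For $0<t\le1/2$, we may replace $1-\beta$ by the larger positive number $1/t-\beta$ and maximize over $\zeta$. This yields
\[
X\le X_t:=X+\frac{t}{1-t\beta}\,Xb\otimes Xb\le Y,\qquad 0\le t\le\tfrac12 .
\]
Since $X_tb=Xb/(1-t\beta)$, we have $\frac{d}{dt}X_t=X_tb\otimes X_tb$. The gradient of $G$ at $A$ is $(I+A^2)^{-1}$, and therefore
\[
\frac d{dt}G(X_t)=\ip{X_t^2(I+X_t^2)^{-1}b}{b}.
\]

If all eigenvalues of $X_t$ have absolute value at least $1$ for all $t\in[0,1/2]$, this derivative is at least $|b|^2/2$. Then $G(Y)\ge G(X_{1/2})\ge G(X)+|b|^2/4$.

Otherwise, some $X_t$ has an eigenvalue in $(-1,1)$. Since $\arctan'\ge1/5$ on $[-1,2]$, we get
\[
G(Y+\eta I)\ge G(X_t+\eta I)\ge G(X_t)+\eta/5\ge G(X)+\eta/5 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:SLcont}\
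\begin{itemize}
\item[(a)] Let $\sigma$ be a one-column gauge and $C>0$. If $|h(x)-h(y)|\le C|\sigma(x-y)|^2$ for $x,y$ near $x_0$, then $\Theta_h$ is $\sigma$-continuous at $x_0$.
\item[(b)] If $h(x_0)$ is not a special value, then $\Theta_h$ is continuous at $x_0$ relative to the zero gauge.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $\eta\le1$. For (a), choose $\delta\le1/(4C)$ so small that the hypothesis holds in $B_\delta(x_0)$ and the oscillation of $h$ there is at most $\eta/5$. If $G(X)\ge h(x)$ and $X\preceq_{\sigma(x-y),\delta}Y$, then Lemma \ref{lem:gain} gives
\[
G(Y+\eta I)\ge h(x)+|h(x)-h(y)|\ge h(y).
\]

Part (b) is proved in \cite{CP21}, and we recall the argument. Let $2d>0$ be the distance from $h(x_0)$ to $\{\theta_0,\dots,\theta_N\}$, and put $c:=\eta/(1+(1+N/d)^2)$. Choose $\delta$ so that the oscillation of $h$ in $B_\delta(x_0)$ is at most $\min\{c,d\}$. Let $G(X)\ge h(x)$ and $X\le Y$. There is nothing to prove if $G(X)\ge h(y)$. Otherwise $|G(X)-h(x_0)|\le d$. If all eigenvalues of $X$ exceeded $N/d$ in absolute value, with $k$ of them negative, we would have $|G(X)-\theta_k|<d$, which is impossible. So some eigenvalue has absolute value at most $N/d$, and $G(Y+\eta I)\ge G(X)+c\ge h(y)$.
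\end{proof}

We will use Ishii's version of Perron's method \cite[Section 4]{CIL92} in the following form. Suppose that comparison holds for \eqref{SL} in $\Omega$. Let $\underline u$ be a subsolution and $\overline u$ a supersolution, both continuous at each point of $\partial\Omega$ and with the same finite values there. Then there is a solution $u\in C(\overline\Omega)$ with $\underline u\le u\le\overline u$.

\begin{proof}[Proof of Theorem \ref{thm:SL}(a)]
Let $h(x_0)$ be a special value. Choose a closed ball $\overline{B_{3\rho}(x_0)}\subset U\cap\Omega$, and a modulus $\mu$ with $|h(x)-h(y)|\le\mu(|x-y|)$ on this ball. For $x,y\in B_\rho(x_0)$ and $z=x-y$, passing through the point $y+\ip ze e$ gives
\[
|h(x)-h(y)|\le\omega(|\ip ze|)+\mu(|z'|)=|\sigma(z)|^2,
\]
where $\sigma$ is the gauge \eqref{dirgauge}. This gauge is penalizable by Proposition \ref{prop:dir}, and $\Theta_h$ is $\sigma$-continuous at $x_0$ by Proposition \ref{prop:SLcont}(a). At all other points we use the zero gauge and Proposition \ref{prop:SLcont}(b). Comparison, and hence uniqueness, now follows from Theorem \ref{thm:main}(a).

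For existence, choose $L>0$ with $N\arctan(2L)>\sup|h|$. By strict convexity, each $p\in\partial\Omega$ admits an affine function $\ell_p$ with $\ell_p(p)=0$ and $\ell_p<0$ on $\overline\Omega\setminus\{p\}$. For $\veps>0$ put
\[
w^\pm_{p,\veps}(x):=g(p)\pm\big(\veps-L|x-p|^2-C\ell_p(x)\big),
\]
with $C=C(p,\veps)$ so large that $w^-_{p,\veps}\le g\le w^+_{p,\veps}$ on $\partial\Omega$. The functions $w^-$ are classical subsolutions and the functions $w^+$ are classical supersolutions. By comparison, each $w^-$ lies below each $w^+$. The upper semicontinuous envelope of $\sup w^-$ is a subsolution, and the lower semicontinuous envelope of $\inf w^+$ is a supersolution \cite[Lemma 4.2]{CIL92}. Both lie between $w^-_{p,\veps}$ and $w^+_{p,\veps}$ for all $p$ and $\veps$, so both attain $g$ continuously. Perron's method gives the solution.
\end{proof}

\begin{rem}\label{rem:strict}
Let $N=2$ and $h(x)=x_1$. Then $\Theta_h$ is not continuous at $0$ relative to the gauge $|z|I$. Indeed, fix $\delta>0$, and for small $s>0$ take
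\[
x=0,\qquad y=(s,0),\qquad X=s^{-3/2}\operatorname{diag}(-1,1),\qquad Y=X(I-tX)^{-1},\qquad t=s^2/\delta .
\]
Then $G(X)=h(x)$, and $X\preceq_{sI,\delta}Y$ by \eqref{scalar}. However,
\[
G(Y)=\arctan(s^{3/2}+t)-\arctan(s^{3/2}-t)\le2t
\]
and $G(Y+I)=G(Y)+O(s^3)$. So $G(Y+I)<s=h(y)$ for small $s$. By Proposition \ref{prop:old}, neither Hausdorff continuity nor Brustad's condition holds for this linear phase.
\end{rem}

\subsection{Non-uniqueness for non-Osgood phases}

The comparison principle just proved is also a tool for constructing distinct solutions. We will solve the Dirichlet problem in a punctured ball with a prescribed value at the center, and then show that the puncture is removable.

\begin{proof}[Proof of Theorem \ref{thm:SL}(b)]
Put $c_i(t):=\min\{\omega_i(|t|),\pi/(2N)\}$ and
\[
h(x):=\theta_k+\sum_{i\le k}c_i(x_i)-\sum_{i>k}c_i(x_i).
\]
Then $h(0)=\theta_k$ and $|h|\le(N-1)\pi/2$. Moduli are subadditive, so \eqref{alldir} holds. By concavity, each $c_i$ is locally Lipschitz away from $0$. Near any point with $x_i\ne0$, therefore, $h$ is Lipschitz in the direction $e_i$. Part (a) shows that comparison holds in $\Omega':=B_1\setminus\{0\}$.

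\smallskip
\noindent\textbf{Step 1:} \emph{A family of explicit solutions.}
Since $0<\cot c_i\le1/c_i$ away from $0$ and $\omega_i$ is not Osgood, $\cot c_i$ is locally integrable. Let $f_i$ be defined by $f_i''=\cot c_i$ and $f_i(0)=f_i'(0)=0$. Then $f_i$ is even and of class $C^1(\R)\cap C^2(\R\setminus\{0\})$, and
\[
\arctan f_i''(t)=\frac\pi2-c_i(t)\quad\text{for } t\ne0,\qquad \lim_{t\to0}\frac{f_i(t)}{t^2}=+\infty .
\]
We claim that for all $a,b\ge0$ the function
\[
u_{a,b}(x):=\sum_{i>k}\big(f_i(x_i)+a|x_i|\big)-\sum_{i\le k}\big(f_i(x_i)+b|x_i|\big)
\]
is a viscosity solution of \eqref{SL} in $\R^N$.

Let $\varphi$ be an upper test function at $x$, and put $A:=D^2\varphi(x)$. Since $f_i(t)/t^2\to\infty$, we must have $x_i\ne0$ for all $i>k$. Let $J:=\{i:x_i\ne0\}$. The principal submatrix of $A$ indexed by $J$ dominates the diagonal matrix with entries $f_i''(x_i)$ for $i>k$, and $-f_i''(x_i)$ for $i\in J$ with $i\le k$. By Cauchy interlacing, the $|J|$ largest eigenvalues of $A$ dominate these entries, taken in order. Each remaining eigenvalue contributes more than $-\pi/2$ to $G(A)$. As $c_i(0)=0$, we obtain
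\[
G(A)\ge\sum_{i>k}\Big(\frac\pi2-c_i(x_i)\Big)-\sum_{i\le k}\Big(\frac\pi2-c_i(x_i)\Big)=h(x).
\]
Thus $u_{a,b}$ is a subsolution. Since $G$ is odd, the supersolution property follows by applying the same argument to $-u_{a,b}$ and $-h$, with the two groups of variables exchanged.

\smallskip
\noindent\textbf{Step 2:} \emph{Solutions with a prescribed value at the origin.}
Put $M:=1+\max_{\overline{B_1}}|u_{0,0}|$ and
\[
g(x):=M\Big(\sum_{i>k}x_i^2-\sum_{i\le k}x_i^2\Big).
\]
Fix $\tau\in[-1,1]$. On $\partial B_1$ we have
\[
\tau+u_{0,2M}\le M-2M\sum_{i\le k}|x_i|\le g\le-M+2M\sum_{i>k}|x_i|\le\tau+u_{2M,0}.
\]
For large $L\geq1$, the function $g-L(1-|x|^2)$ is a subsolution and $g+L(1-|x|^2)$ is a supersolution. Hence
\[
\underline u:=\max\{\tau+u_{0,2M},\ g-L(1-|x|^2)\},\qquad \overline u:=\min\{\tau+u_{2M,0},\ g+L(1-|x|^2)\}
\]
are a continuous subsolution and a continuous supersolution. Both equal $g$ on $\partial B_1$ and $\tau$ at the origin. Perron's method in $\Omega'$ yields $U_\tau\in C(\overline{B_1})$ which solves \eqref{SL} in $\Omega'$ and satisfies $\underline u\le U_\tau\le\overline u$.

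\smallskip
\noindent\textbf{Step 3:} \emph{Removing the puncture.}
We have $\tau+u_{0,2M}\le U_\tau\le\tau+u_{2M,0}$, with equalities at the origin. An upper test function for $U_\tau$ at $0$ is thus an upper test function for $\tau+u_{0,2M}$, and a lower one is a lower test function for $\tau+u_{2M,0}$. By Step 1, $U_\tau$ is a viscosity solution in all of $B_1$. The solutions $U_\tau$, $\tau\in[-1,1]$, all equal $g$ on $\partial B_1$, and they are distinct because $U_\tau(0)=\tau$.
\end{proof}

It remains to assemble the criterion for radial gauges.

\begin{proof}[Proof of Theorem \ref{thm:radial}]
If $\omega$ and $\kappa$ are Osgood, comparison follows from Proposition \ref{prop:radial} and Theorem \ref{thm:main}(a).

If $\kappa$ is not Osgood, Proposition \ref{prop:kappa} gives a map for which comparison fails and which is continuous relative to the first $N$ columns of $\sigma_{\omega,\kappa}$.

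If $\omega$ is not Osgood, take the phase $h$ of Theorem \ref{thm:SL}(b) with $\omega_1=\dots=\omega_N=\omega$. Comparison fails for $\Theta_h$ on $B_1$, since uniqueness does. As $|h(x)-h(y)|\le N\omega(|x-y|)$, Proposition \ref{prop:SLcont}(a) shows that $\Theta_h$ is continuous relative to the last column of $\sigma_{\omega,\kappa}$.

In both cases the map is $\sigma_{\omega,\kappa}$-continuous, because adding columns preserves continuity.
\end{proof}

\end{document}
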